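\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem*{maina}{Theorem A}
\newtheorem*{mainb}{Theorem B}
\newtheorem*{mainc}{Theorem C}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Ch}{\hat{\mathbb C}}
\newcommand{\Rh}{\hat{\mathbb R}}
\newcommand{\T}{\partial\mathbb D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\cH}{\mathcal H}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cV}{\mathcal V}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}

\title[The zero locus of the Ising model]{The zero locus of the anti-ferromagnetic Ising model on bounded degree graphs}
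\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For the anti-ferromagnetic Ising model on graphs of bounded degree, Peters and Regts found a zero-free cone, and showed that zeros accumulate at the two points where its boundary crosses the unit circle.
We prove that zeros are dense in the entire arc outside this cone, as predicted by Bencs, Buys, Guerini and Peters. They are even dense in an open subset of the plane containing the open arc.
We also determine the zero locus on the negative real axis, and show for all but countably many temperatures that the locus is the closure of its interior.
Finally, in both the ferromagnetic and the anti-ferromagnetic case, we show that approximating the partition function is \#P-hard at every non-real rational point of the open arc of zeros.
\end{abstract}

\maketitle

\section{Introduction and main results}
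The Ising model on a finite simple graph $G=(V,E)$, with external field $\xi\in\C$ and edge weight $b>0$, has \emph{partition function}
\[
Z_G(\xi)=Z_G(\xi,b):=\sum_{U\subseteq V}\xi^{|U|}\,b^{|\delta(U)|},
\]
where $\delta(U)$ is the edge cut determined by $U$. The model is ferromagnetic for $b<1$ and anti-ferromagnetic for $b>1$.
Throughout we fix $b\neq1$ and an integer $d\geq2$. We write $\cG$ for the class of graphs of maximum degree at most $d+1$, and $\cT$ for the trees among them. For $\cH\in\{\cT,\cG\}$ we put
\[
\cZ_\cH:=\{\xi\in\C\mid Z_G(\xi)=0\text{ for some }G\in\cH\},
\]
and call $\overline{\cZ_\cH}$ the \emph{zero locus}. The unit circle is denoted by $\T$, and $I(\theta):=\{e^{i\vartheta}\mid |\vartheta|<\theta\}$.

In the ferromagnetic case the zero locus is known. It lies in $\T$ by the theorem of Lee and Yang~\cite{LY}, and Peters and Regts~\cite[Theorem A]{PR} proved that it equals $\T\setminus I(\theta_b)$ for an explicit angle $\theta_b$; see also~\cite{CHJR}. Here $\theta_b=0$ when $b\le\frac{d-1}{d+1}$.

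Their result in the anti-ferromagnetic case is less complete. For $1<b<\frac{d+1}{d-1}$ let $\alpha_b\in(0,\pi)$ be the smallest positive solution of
\begin{equation}\label{eq:alpha}
e^{i\alpha}\Big(\frac{e^{i\alpha}+b}{be^{i\alpha}+1}\Big)^d=1,
\end{equation}
and put $\alpha_b=0$ for $b\geq\frac{d+1}{d-1}$. In the former range, \cite[Theorem B]{PR} says that $\cZ_\cG$ is disjoint from the cone $\R_{\geq0}\cdot I(\alpha_b)$ and accumulates at the two points $e^{\pm i\alpha_b}$. Whether zeros are dense in the arc $\T\setminus I(\alpha_b)$ was left open.

Bencs, Buys, Guerini and Peters~\cite{BBGP} proved density in the whole circle for $b\geq\frac{d+1}{d-1}$. For smaller $b$ they proved density in an arc around $-1$ and in two arcs adjacent to $e^{\pm i\alpha_b}$. Two arcs remained, in which they showed the zeros of Cayley trees to be nowhere dense. On the basis of computer evidence they suggested that $\overline{\cZ_\cG}\cap\T=\T\setminus I(\alpha_b)$. We prove this in a stronger form.

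\begin{maina}[the unit circle]
Let $d\geq2$ and $b>1$.
\begin{itemize}
\item[(i)] The set $\cZ_\cT\cap\T$ is dense in $\T\setminus I(\alpha_b)$. Consequently
\[
\overline{\cZ_\cG}\cap\T=\T\setminus I(\alpha_b).
\]
\item[(ii)] Every point $e^{i\vartheta}$ with $\alpha_b<|\vartheta|\leq\pi$ has a neighborhood in $\C$ in which $\cZ_\cT$ is dense.
\end{itemize}
\end{maina}

Our second theorem concerns the rest of the plane. For a vertex $v$ of a connected graph $G$, split $Z_G=Z^0_{G,v}+Z^1_{G,v}$ according to whether $v\notin U$ or $v\in U$. The \emph{ratio} is the rational function $R_{G,v}:=Z^1_{G,v}/Z^0_{G,v}$. Let $\cD_\cH$ be the set of $\xi\in\C$ for which the values $R_{G,v}(\xi)$, with $G\in\cH$ connected and $\deg v\le d$, are dense in the Riemann sphere $\Ch$. We also put
\[
r_b:=\max_{0\le x\le 1/b}\;x\Big(\frac{1-bx}{b-x}\Big)^d .
\]

\begin{mainb}[the complex plane]
Let $d\geq2$ and $b>1$.
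\begin{itemize}
\item[(i)] The interval $(-1/r_b,-r_b)$ lies in the interior of $\overline{\cZ_\cT}\subset\C$, while $\cZ_\cG$ is contained in the annulus $r_b<|\xi|<1/r_b$.
\item[(ii)] The sets $\cD_\cT$ and $\cD_\cG$ are open, and $\overline{\cZ_\cT}=\overline{\cD_\cT}$. If $1/b$ is not an algebraic integer, for instance if $b$ is rational or transcendental, then also $\overline{\cZ_\cG}=\overline{\cD_\cG}$.
\end{itemize}
\end{mainb}

In particular the zero loci in (ii) are the closures of their interiors, in complete contrast with the Lee--Yang theorem. Part (ii) is the counterpart of a theorem of de Boer, Buys, Guerini, Peters and Regts~\cite{dBBGPR} on the independence polynomial. It was noted in~\cite{BBGP} that the zeros of paths fill an interval around $-1$; that interval is shorter than the one in (i).

Theorem A rests on a statement about individual parameters, which holds for both signs of the interaction. Write $\omega_b=\theta_b$ if $b<1$ and $\omega_b=\alpha_b$ if $b>1$.

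\begin{mainc}[density of ratios]
Let $d\ge2$, $b>0$, $b\neq1$, and $\xi=e^{i\vartheta}$ with $|\vartheta|\le\pi$. The values $R_{T,v}(\xi)$ with $T\in\cT$ and $\deg v\le d$ are dense in $\T$ if and only if $\omega_b<|\vartheta|<\pi$. In that case roots of degree one suffice.
\end{mainc}

For rational parameters with $b\le\frac{d-1}{d+1}$ this is due to Buys, Galanis, Patel and Regts~\cite{BGPR}. For $\frac{d-1}{d+1}<b<1$ they obtained density of the ratios for a dense set of $\xi$ in $\T\setminus I(\theta_b)$, and conjectured it for all rational $\xi\ne-1$ in this arc. Theorem C confirms their conjecture, except that the two end points have to be excluded.

\subsection{Motivation}
Zeros are closely tied to the complexity of approximate counting. By the interpolation method~\cite{Ba,PaR}, the value $Z_G(\xi)$ can be approximated in polynomial time for $G\in\cG$ and $\xi\in I(\omega_b)$, see~\cite[Section 1.1]{PR}. Peters and Regts asked whether, for $b<1$, approximation is hard on the rest of the circle. In~\cite{BGPR} this was proved for the parameters just mentioned, and conjectured for all non-real rational points. Our theorems give the following.

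\begin{corollary}\label{cor:hard}
Let $d\ge2$, let $b\neq1$ be a positive rational, and let $\xi\in\mathbb Q[i]$. Suppose that
\begin{itemize}
\item[(i)] $\xi=e^{i\vartheta}$ with $\omega_b<|\vartheta|<\pi$, or
\item[(ii)] $b>1$ and $\xi$ lies in the open dense subset $\cD_\cG$ of the zero locus.
\end{itemize}
Then it is \#P-hard to approximate $|Z_G(\xi,b)|$ within a factor $1.001$ for $G\in\cG$, even if any answer is accepted when $Z_G(\xi,b)=0$.
\end{corollary}

We do not obtain an explicit description of the zero locus away from the unit circle and the real axis. The following points are also left open.

\begin{question}
Can the condition on $1/b$ in Theorem B (ii) be removed? What is the complexity of approximation at the end points $e^{\pm i\omega_b}$ when $\omega_b>0$?
\end{question}

\subsection{Approach}
The zeros in~\cite{PR,BBGP} come from spherically symmetric trees, and hence from compositions of maps in one variable. We let the subtrees below a vertex vary independently, and study the closed set of all values produced by the resulting recursion. Two observations make this set tractable. First, exchanging the subtrees one at a time shows that, for $b>1$, a gap between $1$ and $\xi$ can only arise from a longer gap. Second, if one step of the recursion is an elliptic M\"obius transformation, then under mild conditions the set is a multiplicative group, which leaves very few possibilities. To move off the circle we show that these groups admit no infinitesimal deformation compatible with the recursion.

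Several tools come from earlier work. Montel's theorem is used to find zeros in~\cite{PR,BBGP}. Covering a disk by its images under contractions is a technique of Bez\'akov\'a, Galanis, Goldberg and \v{S}tefankovi\v{c}~\cite{BGGS}, used also in~\cite{BGPR}. Minimal trees and elliptic transformations are used in~\cite{dBBGPR} to pass from zeros to dense ratios.

\subsubsection{Organization}
Section~\ref{sec:ratios} sets up the recursion and treats elliptic transformations. In Section~\ref{sec:circle} we prove Theorem C and Theorem A (i), and we study negative fields. Section~\ref{sec:plane} proves the remaining statements on the presence of zeros, and Section~\ref{sec:free} the absence of zeros outside the annulus. Corollary~\ref{cor:hard} is proved in Section~\ref{sec:hard}.

\section{Ratios}\label{sec:ratios}
Write $\Rh=\R\cup\{\infty\}$, and $A^*=A\setminus\{0,\infty\}$ for $A\subseteq\Ch$. Let
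\[
g(z):=\frac{z+b}{bz+1},\qquad t:=\frac{|1-b|}{1+b}\in(0,1).
\]
The map $g$ preserves $\T$ and $\Rh$, and
\begin{equation}\label{eq:linear}
\frac{g(z)-1}{g(z)+1}=\frac{1-b}{1+b}\cdot\frac{z-1}{z+1}.
\end{equation}
So $g$ fixes $\pm1$, with $|g'(1)|=t$ and $|g'(-1)|=1/t$.

Every ratio vanishes at $\xi=0$. Since $1+R_{G,v}=Z_G/Z^0_{G,v}$, we have
\begin{equation}\label{eq:minus one}
R_{G,v}(\xi)=-1\quad\Longrightarrow\quad Z_G(\xi)=0 .
\end{equation}
If $(G,v)$ is formed by joining a new root to the roots of disjoint graphs $(G_j,v_j)$, then
\begin{equation}\label{eq:rec}
Z^0_{G,v}=\prod_j\big(Z^0_{G_j,v_j}+bZ^1_{G_j,v_j}\big),\qquad
Z^1_{G,v}=\xi\prod_j\big(bZ^0_{G_j,v_j}+Z^1_{G_j,v_j}\big).
\end{equation}
A \emph{message} of the class $\cH$ is either the constant function $1$, which stands for an absent neighbor, or a function $g\circ R_{G,v}$ with $G\in\cH$ connected and $\deg v\le d$. By \eqref{eq:rec}, if $u_1,\dots,u_d$ are messages, then $\xi u_1\cdots u_d$ is the ratio of a graph in $\cH$ and $g(\xi u_1\cdots u_d)$ is a message.

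For $\xi\in\C^*$ let $A_\cH(\xi)\subseteq\Ch$ be the closure of the set of values at $\xi$ of all messages. Thus $\xi\in\cD_\cH$ if and only if $A_\cH(\xi)=\Ch$. We call a closed set $A\subseteq\Ch$ \emph{$\xi$-stable} if $1\in A$ and
\[
g(\xi u_1\cdots u_d)\in A
\]
for all $u_1,\dots,u_d\in A$ that do not include both $0$ and $\infty$. In particular $g(\xi)\in A$. The set $A_\cH(\xi)$ is $\xi$-stable. If $\xi$ lies in $\T$ or in $\Rh$, then $A_\cT(\xi)$ is contained in the same circle.

Convergence of compact sets is always meant in the Hausdorff metric. If $\xi_n\to\xi_0\in\C^*$ and $A_\cH(\xi_n)\to A$, then by continuity $A$ is $\xi_0$-stable and contains $A_\cH(\xi_0)$.

Freezing all but one of the arguments in the recursion gives the M\"obius transformations
\[
g_a(u):=g(au),\qquad a\in\C^*.
\]
A M\"obius transformation is \emph{elliptic}, that is, conjugate to a nontrivial rotation, if and only if its matrix satisfies $\tr^2/\det\in[0,4)$. For $g_a$ this invariant equals $(a+1)^2/(a(1-b^2))$. Hence for $b>1$ the map $g_a$ is elliptic for all $a$ in the interval
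\begin{equation}\label{eq:window}
\cE:=(-q^{-2},-q^2),\qquad\text{where } q:=b-\sqrt{b^2-1}.
\end{equation}
Note that $-1\in\cE$, that $0<q<1/b$, and that $g(-q)=1/q$.

\begin{lemma}\label{lem:elliptic}
Let $A$ be $\xi$-stable, let $u_1,\dots,u_{d-1}\in A^*$, and suppose that $g_a$ is elliptic for $a=\xi u_1\cdots u_{d-1}$. Assume one of the following:
\begin{itemize}
\item[(a)] $A\subseteq\T$;
\item[(b)] $A^*$ contains points of modulus larger than $|u_1|$ and points of modulus smaller than $|u_1|$;
\item[(c)] $b>1$ and $|u_1|=1$.
\end{itemize}
Then either $A$ is one of $\T$, $\Rh$, $\Ch$, or $A\subseteq\{\pm1\}$ and $\xi=\pm1$.
\end{lemma}
\begin{proof}
We have $g_a(A)\subseteq A$. The inverse of an elliptic map is a limit of its positive iterates, so $g_a(A)=A$. Consider
\[
K:=\{k\in\C^*\mid kA\subseteq A\}.
\]
This is a closed subsemigroup of $\C^*$, and $K\subseteq A^*$ because $1\in A$. For $u\in A^*$ and $w\in A$, stability gives $g_a(uw/u_1)\in A$, and so $uw/u_1\in A$. Hence
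\begin{equation}\label{eq:K}
u_1^{-1}A^*\subseteq K\subseteq A^* .
\end{equation}

Either $K\subseteq\T$, or $K$ has points on both sides of $\T$. In cases (a) and (b) this follows from \eqref{eq:K}. In case (c), if $K$ has a point of modulus larger than $1$, then $\infty\in A$. Therefore $g(\infty)=1/b\in A$, and $K$ contains the point $1/(bu_1)$, of modulus smaller than $1$. The converse follows in the same way from $g(0)=b$.

It follows that $K$ is a group. Indeed, if $k\in K\cap\T$, then $k^{-1}$ is a limit of positive powers of $k$. If $k\in K\setminus\T$, take $l\in K$ on the other side of $\T$. As $\C^*/l^{\mathbb Z}$ is a compact group, there are integers $n_j\to\infty$ and $m_j$ with $k^{n_j}l^{m_j}\to1$. Comparing moduli shows that $m_j>0$ for large $j$, so $k^{-1}=\lim k^{n_j-1}l^{m_j}\in K$.

Since $u_1^{-1}\in K$, we now obtain $A^*=K$ from \eqref{eq:K}. Moreover $1/a=g_a^{-1}(1)\in K$, so $aA=A$ and therefore $g(A)=A$.

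If $A\subseteq\{\pm1\}$, then $g(\xi)\in A$ gives $\xi=\pm1$. Otherwise $A$ accumulates at $1$ by \eqref{eq:linear}, so the closed subgroup $K$ is not discrete. If $K=\C^*$, then $A=\Ch$. If not, then near $1$ the set $A$ coincides with a curve $s\mapsto e^{s\lambda}$, where $s$ is real and small and $\lambda\neq0$. In the coordinate $(z-1)/(z+1)$ this curve is $\tanh(s\lambda/2)$, and $A$ is invariant under multiplication by $t^{2}$ and $t^{-2}$. So in this coordinate $A$ equals the tangent line $\lambda\R\cup\{\infty\}$. The cubic term of $\tanh$ then shows that $\lambda^2$ is real. Thus $A=\Rh$ or $A=\T$.
\end{proof}

\section{Dynamics on the unit circle and on the real line}\label{sec:circle}
\subsection{Elementary properties}
Let $h:\R\to\R$ be the increasing diffeomorphism with $h(0)=0$ and
\[
\tan\frac{h(x)}2=t\tan\frac x2 .
\]
It is odd, $h(\pi)=\pi$, and $h(x+2\pi)=h(x)+2\pi$. By \eqref{eq:linear} we have $g(e^{ix})=e^{\pm ih(x)}$, with the plus sign for $b<1$ and the minus sign for $b>1$. The derivative
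\[
h'(x)=\frac{t}{\cos^2(x/2)+t^2\sin^2(x/2)}
\]
is at least $t$, and it is strictly increasing on $[0,\pi]$. For $0<x<\pi$ the definition gives $h(\pi-h(x))=\pi-x$. Differentiating this, and using the formula for $h'$, we find
\begin{equation}\label{eq:identities}
h'(x)\,h'(\pi-h(x))=1,\qquad t\,h'(x)=\frac{\sin^2(h(x)/2)}{\sin^2(x/2)} .
\end{equation}

The function $x-dh(x)$ is strictly concave on $[0,\pi]$, vanishes at $0$, and is negative at $\pi$. For $b>1$, equation \eqref{eq:alpha} shows that $\alpha_b$ is its largest zero in $[0,\pi]$. For $b<1$ we have
\begin{equation}\label{eq:theta}
\theta_b=\max_{0\le x\le\pi}\big(x-dh(x)\big).
\end{equation}
Indeed, the maximum is positive exactly when $b>\frac{d-1}{d+1}$. It is then an angle $\theta\in(0,\pi)$ for which $e^{i\theta}g(z)^d$ has a parabolic fixed point, and this property defines $\theta_b$ in~\cite{PR}.

For $\xi=e^{i\vartheta}$ put $X:=\{x\in\R\mid g(e^{ix})\in A_\cT(\xi)\}$. This set is closed and $2\pi$-periodic, it contains $0$, and
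\begin{equation}\label{eq:X}
x_1,\dots,x_d\in X\quad\Longrightarrow\quad\vartheta\pm\big(h(x_1)+\dots+h(x_d)\big)\in X,
\end{equation}
with the sign as above.

\subsection{Proof of Theorem C}
\subsubsection{The anti-ferromagnetic case}
\begin{prop}\label{prop:AF}
If $b>1$ and $\alpha_b<\vartheta<\pi$, then $A_\cT(e^{i\vartheta})=\T$.
\end{prop}
\begin{proof}
Let $f(x)=\vartheta-dh(x)$. Then $f(X)\subseteq X$ and $f(0)=\vartheta$, and $f(\vartheta)<0$ because $\vartheta>\alpha_b$.

We first show that $[0,\vartheta]\subseteq X$. Call the components of $[0,\vartheta]\setminus X$ \emph{gaps}. They are open intervals with end points in $X$. We claim that for every gap $J$ there are a gap $J'$ and a number $c\le\vartheta$ with
\begin{equation}\label{eq:gap}
J\subseteq c-h(J').
\end{equation}
Take $x\in J$ and write $x=f(x')$ with $x'\in(0,\vartheta)$. Then $x'\notin X$, so $x'$ lies in a gap $J'=(p,p')$. By \eqref{eq:X} the points
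\[
\vartheta-jh(p)-(d-j)h(p'),\qquad j=0,\dots,d,
\]
belong to $X$. They increase from $f(p')<x$ to $f(p)>x$. So $J$ lies between two consecutive ones, say those with indices $j-1$ and $j$. This is \eqref{eq:gap} with $c=\vartheta-(j-1)h(p)-(d-j)h(p')$.

If there are gaps, let $J$ be a longest one. Applying the claim twice gives $J\subseteq c-h(J')$ and $J'\subseteq c'-h(J'')$ with $c'\le\vartheta<\pi$. Let $L\subseteq J''$ be the interval with $c'-h(L)=J'$. For $z\in L$ we have $0<c'-h(z)<\pi-h(z)<\pi$. By \eqref{eq:identities},
\[
|J|\le\int_{J'}h'(y)\,dy=\int_L h'(c'-h(z))\,h'(z)\,dz<\int_L h'(\pi-h(z))\,h'(z)\,dz=|L| .
\]
So $J''$ is longer than $J$, a contradiction. Hence $[0,\vartheta]\subseteq X$.

Next let $y_n=f^{\circ2n}(0)$. Since $y_1<0$ and $f^{\circ2}$ is increasing, this sequence decreases. We have $[y_n,f(y_n)]=f^{\circ 2n}([0,\vartheta])\subseteq X$. Suppose that $f(y_n)\le\pi$ for all $n$. Then $y_n$ converges to a fixed point $y<0$ of $f^{\circ2}$, and $f([y,0])\subseteq[\vartheta,\pi]$. Using \eqref{eq:identities} and $h(\vartheta)>\vartheta/d$, we get on $[y,0]$ that
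\[
(f^{\circ2})'\ \ge\ d^2\,t\,h'(\vartheta)\ >\ \Big(\frac{d\sin(\vartheta/2d)}{\sin(\vartheta/2)}\Big)^2\ \geq\ 1 .
\]
Integrating over $[y,0]$ gives $y_1>0$, a contradiction. Thus $[0,\pi]\subseteq X$. The interval $f([0,\pi])\subseteq X$ has length $d\pi\ge2\pi$, so $X=\R$.
\end{proof}

\subsubsection{The ferromagnetic case}
\begin{prop}\label{prop:F}
If $b<1$ and $\theta_b<\vartheta<\pi$, then $A_\cT(e^{i\vartheta})=\T$.
\end{prop}
\begin{proof}
Let $\ell=2\arctan\sqrt t$. Then $h(\pi-\ell)=\ell$ and $h'(\pi-\ell)=1$, so $|x-h(x)|\le\pi-2\ell$ for all $x$. For $c$ in the interval $W=(\pi-2\ell,\pi+2\ell)$, the disk automorphism $e^{ic}g$ therefore has no fixed point on $\T$. So it is elliptic, and so is its conjugate $g_{e^{ic}}$. By Lemma~\ref{lem:elliptic}(a) it suffices to show that $W$ meets the closed set
\[
P:=\{\vartheta+h(x_1)+\dots+h(x_{d-1})\mid x_1,\dots,x_{d-1}\in X\}.
\]

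Suppose it does not. As $\vartheta\in P$, we have $\vartheta\le\pi-2\ell$. Let $c$ be the largest element of $P\cap[0,\pi-2\ell]$. The increasing map $x\mapsto c+h(x)$ sends $X\cap[0,\pi-\ell]$ into itself. So the orbit of $0$ converges to a fixed point $p\in X$, with $0\le h(p)\le\ell$. The points $\vartheta+jh(p)$, for $0\le j\le d-1$, lie in $P$, and their spacing is too small to jump over $W$. Hence
\[
\vartheta+(d-1)h(p)\le c=p-h(p).
\]
By \eqref{eq:theta} this gives $\vartheta\le\theta_b$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem C]
By complex conjugation we may assume $\vartheta\ge0$. If $\omega_b<\vartheta<\pi$, then the two propositions show that the values $\xi u(\xi)$, with $u\not\equiv1$ a message of $\cT$, are dense in $\T$. These are ratios at roots of degree one.

If $\vartheta=\pi$, then all ratios equal $\pm1$. If $\vartheta\le\omega_b$, then the recursion \eqref{eq:X} preserves an interval $[0,p]$ with $p<\pi$. For $b>1$ take $p=\vartheta$, and for $b<1$ take the point where the maximum in \eqref{eq:theta} is attained. In these cases the ratios are not dense.
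\end{proof}

\subsection{Proof of part (i) of Theorem A}
By symmetry it suffices to find a zero $e^{i\vartheta}$ with $\vartheta$ in a given open interval $J\subseteq(\alpha_b,\pi)$. The last assertion then follows from the zero-free cone of~\cite[Theorem B]{PR}.

Take $\xi_0=e^{i\vartheta_0}$ with $\vartheta_0\in J$. For messages $u_1,u_2$ of $\cT$ put $a_j=\xi u_j(\xi)$ and $\gamma_\xi(z)=a_1g(a_2g(z))$. For every $n\geq1$ the function $\xi\mapsto\gamma_\xi^{\circ n}(1)$ is the ratio of a tree in $\cT$. The invariant $\tr^2/\det$ of $\gamma_\xi$ is the rational function
\[
\tau(\xi)=\frac{\big(a_1a_2+b^2(a_1+a_2)+1\big)^2}{a_1a_2(1-b^2)^2}.
\]
It has a pole at $\xi=0$, so it is not constant. For $\xi\in\T$ the map $\gamma_\xi$ is an automorphism of the unit disk, so $\tau(\xi)$ is real. The right-hand side equals $2$ when $(a_1,a_2)=(-1,i)$. By Proposition~\ref{prop:AF} we can therefore choose $u_1,u_2$ such that $0<\tau(\xi_0)<4$.

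For $\xi\in\T$ near $\xi_0$ the map $\gamma_\xi$ is then elliptic, and its rotation number $\varrho\in\R/\mathbb Z$ on $\T$ satisfies $\tau=4\cos^2(\pi\varrho)$. Hence there are $\vartheta_1,\vartheta_2\in J$ with different rotation numbers. Let $\Gamma_\vartheta:\R\to\R$ be lifts of $\gamma_{e^{i\vartheta}}$ that depend continuously on $\vartheta\in J$. Then $|\Gamma^{\circ n}_{\vartheta_1}(0)-\Gamma^{\circ n}_{\vartheta_2}(0)|\to\infty$. For large $n$ the intermediate value theorem gives $\vartheta\in J$ with $\Gamma^{\circ n}_\vartheta(0)\in\pi+2\pi\mathbb Z$, and $e^{i\vartheta}\in\cZ_\cT$ by \eqref{eq:minus one}.\qed

\subsection{Negative fields}
For $b>1$ let
\begin{equation}\label{eq:beta}
\beta(x):=g(-x)=b+\frac{(b^2-1)x}{1-bx},\qquad 0\le x<1/b.
\end{equation}
This function is strictly increasing, $\beta(q)=1/q$, and $r_b=\max x\beta(x)^{-d}$.

\begin{prop}\label{prop:real}
If $b>1$ and $r_b<r<1$, then $A_\cT(-r)=\Rh$.
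\end{prop}
\begin{proof}
Let $A=A_\cT(-r)\subseteq\Rh$. It suffices to show that Lemma~\ref{lem:elliptic} applies. If $r>q^2$, then $-r\in\cE$, and case (c) applies with all $u_j=1$.

Let $r\le q^2$, and let $s$ be the largest number in $[0,q^2]$ of the form $ru_1\cdots u_{d-1}$ with all $u_j\in A\cap[1,1/q]$. The strictly increasing map $u\mapsto\beta(su)$ sends $A\cap[1,1/q]$ into itself, and $\beta(s)>1$. So the orbit $1=p_0<p_1<\cdots$ converges to a fixed point $p\in A\cap[1,1/q]$.

If $rp^{d-1}\le q^2$, then $rp^{d-1}\le s$ by the choice of $s$. This gives $r\le sp\,\beta(sp)^{-d}\le r_b$, contrary to assumption. So the least $j$ with $rp^j>q^2$ satisfies $1\le j\le d-1$ and $rp^j\le q$. For large $n$ we then have $-rp_n^j\in\cE$ and $1<p_n<p$. Case (b) applies, with $u_1=\dots=u_j=p_n$ and the other arguments equal to $1$.
\end{proof}

\section{Zeros in the complex plane}\label{sec:plane}
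\subsection{Two lemmas on perturbations}
Since $|g'(1)|<1$, we can fix a rational $\varepsilon\in(0,\frac12)$ and $\kappa<1$ such that
\begin{equation}\label{eq:kappa}
(1+2\varepsilon)\,|g'(z)|\le\kappa\qquad\text{for }|z-1|\le2\varepsilon .
\end{equation}
Let $D$ be the closed disk with center $1$ and radius $\varepsilon$.

\begin{lemma}\label{lem:open}
Let $\xi_n\to\xi_0\in\C^*$, and let $A_n$ be $\xi_n$-stable sets with $A_n\to\Ch$. Then $A_n=\Ch$ for all large $n$.
\end{lemma}
\begin{proof}
The closed set $S_n=g^{-1}(A_n)$ contains $1$, and it is mapped into itself by $z\mapsto ag(z)$ for every $a\in\xi_nA_n^*$. Since $g(0),g(\infty)\in\C^*$, there is a compact annulus $Y$ with $D\subset Y\subset\C^*$ and $Y\cup\xi_ng(Y)=\Ch$ for all large $n$. As $g(D)$ is a neighborhood of $1$, for large $n$ every $z\in Y$ can be written as
\[
z=ag(z')\qquad\text{with } a\in\xi_nA_n^*,\quad|a-z|\le\varepsilon,\quad z'\in D .
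\]
Let $z\in D$. A point of $S_n$ nearest to $z'$ lies within $2\varepsilon$ of $1$, because $1\in S_n$. So \eqref{eq:kappa} gives $\dist(z,S_n)\le\kappa\dist(z',S_n)$. Taking the supremum over $z\in D$ shows that $D\subseteq S_n$. It follows that $Y\subseteq S_n$, and then that $S_n=\Ch$.
\end{proof}

The next lemma concerns the linearized recursion. Consider the holomorphic map
\[
\Phi:\C^*\times\C^*\times\Ch\to\Ch,\qquad\Phi(\xi,w,u)=g(\xi wu).
\]

\begin{lemma}\label{lem:rigid}
Let $C\in\{\T,\Rh,\Ch\}$, let $\xi\in C^*$, and let $\dot\xi\in\C$. Let $\cV$ be a compact set of tangent vectors to $\Ch$ whose set of base points is $C$, and which contains the zero vector at $1$. Suppose that
\[
D\Phi_{(\xi,w,u)}(\dot\xi,\dot w,\dot u)\in\cV
\]
whenever $\dot w,\dot u\in\cV$ are based at $w\in C^*$ and $u\in C$. Then $\dot\xi=0$ and all vectors in $\cV$ are zero.
\end{lemma}
\begin{proof}
Fix $a\in C^*$ and a vector $\dot w\in\cV$ based at $w=a/\xi$. The hypothesis gives an injective affine map from the fiber of $\cV$ over $u$ into the fiber over $g_a(u)$, whose linear part is the derivative of $g_a$. For $a=1$, the compact fiber over $-1$ is mapped into itself with distances multiplied by $1/t>1$. So this fiber is a single point. Every $u\in C$ is sent to $-1$ by a composition of at most two maps $g_a$ with $a\in C^*$, so all fibers are single points. Being compact, $\cV$ is the graph of a continuous vector field $V$ on $C$.

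Write $\dot\xi=\xi\eta$, and $V(u)=u\,\nu(u)$ for $u\in C^*$. For $u,w\in C^*$ and $z=\xi wu$ the hypothesis reads
\begin{equation}\label{eq:field}
V(g(z))=Dg_z\big(z\,(\eta+\nu(w)+\nu(u))\big).
\end{equation}
Thus $\nu(w)+\nu(u)$ depends only on $wu$. As $\nu(1)=0$, the map $\nu:C^*\to\C$ is a continuous homomorphism, so $\nu(u)=s\log|u|$ for some $s\in\C$. If $C=\T$, this says that $\nu=0$. Otherwise take $w=1$ and let $u\downarrow0$ in \eqref{eq:field}. We obtain $V(b)=0$, so $s=0$. In all cases $V=0$, and then \eqref{eq:field} gives $\eta=0$.
\end{proof}

\subsection{Interior points of the zero locus}
In the rest of this section $b>1$ and $\cH\in\{\cT,\cG\}$.

\begin{prop}\label{prop:DZ}
The set $\cD_\cH$ is open and is contained in $\overline{\cZ_\cH}$.
\end{prop}
\begin{proof}
If $\xi_n\to\xi_0\in\cD_\cH$, then $A_\cH(\xi_n)\to\Ch$. So $\cD_\cH$ is open by Lemma~\ref{lem:open}.

Suppose that $\xi_0\in\cD_\cH$ has a neighborhood disjoint from $\cZ_\cH$. Choose messages $w_1,w_2,w_3$ that take distinct values in $\C^*$ at $\xi_0$. By \eqref{eq:minus one}, on a small disk around $\xi_0$ every message omits the three distinct values $-1/(\xi w_j(\xi))$, which depend holomorphically on $\xi$. By Montel's theorem the messages form a normal family there, so their spherical derivatives at $\xi_0$ are bounded. Let $\cV$ be the closure of the set of tangent vectors $u'(\xi_0)$, based at $u(\xi_0)$, where $u$ runs over all messages. By the chain rule $\cV$ satisfies the hypotheses of Lemma~\ref{lem:rigid} with $C=\Ch$ and $\dot\xi=1$. This is a contradiction.
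\end{proof}

\begin{prop}\label{prop:interior}
Let $\xi_0\in\C^*$, and suppose that $\xi_0=-1$ or that $A_\cH(\xi_0)$ is one of $\T$, $\Rh$, $\Ch$. Then every $\xi\notin\R\cup\T$ sufficiently close to $\xi_0$ lies in $\cD_\cH$. In particular $\xi_0$ is an interior point of $\overline{\cD_\cH}$, and hence of $\overline{\cZ_\cH}$.
\end{prop}
\begin{proof}
Suppose that $\xi_n\to\xi_0$, with $\xi_n\notin\R\cup\T$ and $A_n:=A_\cH(\xi_n)\neq\Ch$. After passing to a subsequence, $A_n$ converges to a $\xi_0$-stable set $A\supseteq A_\cH(\xi_0)$.

The set $A$ contains $u_1:=-1/\xi_0$. This is clear if $\xi_0=-1$, and otherwise it follows from $g(\xi_0)\in A_\cH(\xi_0)\in\{\T,\Rh,\Ch\}$. We apply Lemma~\ref{lem:elliptic} with the other $u_j$ equal to $1$, so that $a=-1\in\cE$. Case (c) holds if $|\xi_0|=1$. If $|\xi_0|\neq1$, then $A\supseteq\Rh$ and case (b) holds. Since $A=\Ch$ is excluded by Lemma~\ref{lem:open}, two possibilities remain.

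\emph{Case 1: $A\subseteq\{\pm1\}$.} Then $\xi_0=-1$. Let $F_n(u)=g(\xi_nu^2)$. We have $F_n(-1)\to-1$ and $|F_n'(-1)|\to2/t>2$. So there is a small disk $N$ around $-1$ on which $F_n$ at least doubles distances for all large $n$. The sets $A_n\cap N$ shrink to $\{-1\}$, so $F_n$ maps $A_n\cap N$ into itself for large $n$. This set therefore consists of the single point $g(\xi_n)$, which is fixed by $F_n$. Hence $g(\xi_n)^2=1$ and $\xi_n=\pm1$, a contradiction.

\emph{Case 2: $A=C\in\{\T,\Rh\}$.} Then $\xi_0\in C$. View $\Ch$ as the unit sphere in $\R^3$, and let $\sigma$ be the reflection in $C$, given by $\sigma u=1/\bar u$ or $\sigma u=\bar u$. We have
\begin{equation}\label{eq:reflect}
\sigma\Phi(\xi,w,u)=\Phi(\sigma\xi,\sigma w,\sigma u).
\end{equation}
Let $m_n=\max_{u\in A_n}\|u-\sigma u\|$, where differences are taken in $\R^3$. Then $m_n\to0$. Since $g(\xi_n)\in A_n\setminus C$ and $g$ commutes with $\sigma$, we have $m_n>0$ and $\|\xi_n-\sigma\xi_n\|=O(m_n)$. Along a subsequence, $(\xi_n-\sigma\xi_n)/m_n$ converges to a tangent vector $\dot\xi$ at $\xi_0$, and the compact sets
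\[
\big\{\big(u,(u-\sigma u)/m_n\big)\mid u\in A_n\big\}
\]
converge to a compact set $\cV$ of tangent vectors.

The set of base points of $\cV$ is $C$, and $\cV$ contains both the zero vector at $1$ and a vector of length $1$. Suppose that sequences $w_n,u_n\in A_n$ give rise to vectors $\dot w,\dot u\in\cV$, with $\dot w$ based in $C^*$. By \eqref{eq:reflect} and the smoothness of $\Phi$, the sequence $\Phi(\xi_n,w_n,u_n)\in A_n$ gives rise to the vector $D\Phi(\dot\xi,\dot w,\dot u)$, which thus lies in $\cV$. This contradicts Lemma~\ref{lem:rigid}.
\end{proof}

Propositions~\ref{prop:AF} and~\ref{prop:interior}, together with complex conjugation, prove part (ii) of Theorem A. Propositions~\ref{prop:real} and~\ref{prop:interior} show that $[-1,-r_b)$ lies in the interior of $\overline{\cZ_\cT}$. Replacing $U$ by $V\setminus U$ in the definition of $Z_G$ gives
\begin{equation}\label{eq:inversion}
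Z_G(\xi)=\xi^{|V|}Z_G(1/\xi),
\end{equation}
and the first statement of Theorem B (i) follows.

\subsection{Proof of part (ii) of Theorem B}
The arithmetic condition enters through the following lemma.

\begin{lemma}\label{lem:coprime}
If $1/b$ is not an algebraic integer and $G$ is connected, then $Z^0_{G,v}$ and $Z^1_{G,v}$ have no common zero.
\end{lemma}
\begin{proof}
Regard $b$ as a variable. The polynomial $Z^1_{G,v}\in\mathbb Z[b][\xi]$ is monic in $\xi$, so the product of the values of $Z^0_{G,v}$ at its roots belongs to $\mathbb Z[b]$. At $b=0$ we have $Z^0_{G,v}\equiv1$, because $G$ is connected. So this resultant has constant term $1$, and the reciprocal of each of its roots is an algebraic integer.
\end{proof}

By Proposition~\ref{prop:DZ} it remains to show that $\cZ_\cH\subseteq\overline{\cD_\cH}$. Let $\cE'$ be the dense subset of $\cE$ on which $g_a$ has infinite order. Suppose that $a=\xi_1u(\xi_1)\in\cE'$ for some message $u$ of $\cH$. The orbit of $1$ under the real elliptic map $g_a$ is dense in $\Rh$, so $A_\cH(\xi_1)\supseteq\Rh$. By Lemma~\ref{lem:elliptic}(b) and Proposition~\ref{prop:interior} we get $\xi_1\in\overline{\cD_\cH}$. It therefore suffices to find such points $\xi_1$ arbitrarily close to a given $\xi_0\in\cZ_\cH$.

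Suppose first that $\xi_0\in\cZ_\cT$. Take a smallest $T\in\cT$ with $Z_T(\xi_0)=0$, and a vertex $v$ of degree at most one. Then $Z^0_{T,v}(\xi_0)\neq0$. Indeed, otherwise $Z^1_{T,v}(\xi_0)=0$ as well, and adding the equations in \eqref{eq:rec}, the second divided by $\xi_0$, gives $Z_{T-v}(\xi_0)=0$. So $R_{T,v}(\xi_0)=-1$. This ratio has the form $\xi u(\xi)$ and is not constant. By the open mapping theorem it takes values in $\cE'$ arbitrarily close to $\xi_0$.

Now suppose that $1/b$ is not an algebraic integer, and that $Z_G(\xi_0)=0$ for a connected $G\in\cG$ with an edge $e=xy$ on a cycle. Let $N=(N_{jk})_{j,k\in\{0,1\}}$, where $N_{jk}$ is the contribution to $Z_{G-e}$ of the sets $U$ with $\mathbf 1_U(y)=j$ and $\mathbf 1_U(x)=k$. Put
\[
B=\begin{pmatrix}1&b\\b&1\end{pmatrix},\qquad M(\xi)=BN(\xi),\qquad\text{so that }\tr M=Z_G.
\]
The message of a rooted graph is the second coordinate of the vector $B(Z^0,Z^1)^{\top}$ divided by the first. Join the root to the vertex $x$ in a new copy of $G-e$, and take $y$ as the new root. This multiplies the vector by $M$, and it preserves connectedness and the degree bounds. So $M$ acts on the messages of $\cG$.

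If $\det M(\xi_0)=0$, then $M(\xi_0)^2=0$, and applying the construction twice contradicts Lemma~\ref{lem:coprime}. So near $\xi_0$ the matrix $M$ has distinct nonzero eigenvalues. Their quotient $\mu$ is holomorphic with $\mu(\xi_0)=-1$, and it is not constant because $Z_G\not\equiv0$. (This is the situation of the theorem of Beraha, Kahane and Weiss~\cite{BKW}.) In a coordinate on $\Ch$ that depends holomorphically on $\xi$, the matrix $M$ acts as multiplication by $\mu$. Among any three distinct messages there is one, say $u$, that is not identically $0$ or $\infty$ in this coordinate. Outside a discrete set, the messages $u_n=M^nu$ tend in this coordinate to $0$ where $|\mu|<1$, and to $\infty$ where $|\mu|>1$. So the functions $\xi u_n(\xi)$ are not normal in any neighborhood of $\xi_0$. By Montel's theorem they cannot all omit $\cE'$ there. This proves Theorem B (ii).\qed

\section{Zero-free disks}\label{sec:free}
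We finish the proof of Theorem B (i). The bound is the analogue of Shearer's bound for the hard-core model~\cite{Sh,SS}, and the proof is the standard telescoping argument of Weitz~\cite{W}.

Let $b>1$, and let $\rho\in(0,1/b)$ maximize $x\beta(x)^{-d}$. The function
\[
\frac{x\beta'(x)}{\beta(x)}=\frac{(b^2-1)x}{(b-x)(1-bx)}
\]
is increasing, and it equals $1/d$ at $\rho$ and $1$ at $q$. So $\rho<q$. With $m=\beta(\rho)\geq b$ we get $\rho m<q\beta(q)=1$ and $r_b=\rho m^{-d}$. By \eqref{eq:beta} we have $|g(z)|\le m$ for $|z|\le\rho$.

We now allow each vertex $w$ its own field $\xi_w$, replacing $\xi^{|U|}$ by $\prod_{w\in U}\xi_w$.

\begin{lemma}
Suppose that $|\xi_w|\le\rho m^{1-\deg w}$ for all vertices $w$ of a graph $G$. Then for every vertex $v$ we have $Z^0_{G,v}\neq0$ and $|Z^1_{G,v}/Z^0_{G,v}|\le|\xi_v|m^{\deg v}<1$. In particular $Z_G\neq0$.
\end{lemma}
\begin{proof}
We use induction on the number of vertices; the empty graph has $Z=1$. Let $v_1,\dots,v_k$ be the neighbors of $v$. Let $Y_j$ be $b^j$ times the partition function of $G-v$ in which the fields at $v_1,\dots,v_j$ are divided by $b$ and those at $v_{j+1},\dots,v_k$ are multiplied by $b$. Then $Z^0_{G,v}=Y_0$ and $Z^1_{G,v}=\xi_vY_k$. As $b\le m$, these fields satisfy the hypothesis for $G-v$, so $Y_j\neq0$.

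We have $Y_j/Y_{j-1}=g(R_j)$, where $R_j$ is the ratio at $v_j$ in $G-v$, with the original field at $v_j$ and the other fields as in $Y_j$. By induction $|R_j|\le|\xi_{v_j}|m^{\deg_Gv_j-1}\le\rho$. Hence $|Y_j/Y_{j-1}|\le m$, and the lemma follows.
\end{proof}

If $G\in\cG$ and $|\xi|\le r_b$, the lemma gives $Z_G(\xi)\ne0$. By \eqref{eq:inversion} the same holds for $|\xi|\ge1/r_b$. This completes the proof of Theorem B.

\section{Hardness of approximation}\label{sec:hard}
We deduce Corollary~\ref{cor:hard} from the following case of~\cite[Theorem 1(a)]{BGPR}. If $\Delta\ge3$ and $b'\in(0,\frac{\Delta-2}{\Delta}]$ is rational, then it is \#P-hard to approximate $|Z_G(i,b')|$ within a factor $1.001$ on graphs of maximum degree at most $\Delta$, any answer being accepted when $Z_G(i,b')=0$.

In case (i) of the corollary let $\cH=\cT$ and $C=\T$. In case (ii) let $\cH=\cG$ and $C=\Ch$. In both cases $A_\cH(\xi)=C$. The next lemma follows the method of~\cite{BGGS,BGPR}.

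\begin{lemma}\label{lem:fast}
Fix $\zeta\in C^*\cap\mathbb Q[i]$. Given $n$, one can construct in time polynomial in $n$ a connected graph in $\cH$, with a root of degree at most $d$, whose message $u$ satisfies $|u(\xi)-\zeta|\le2^{-n}$. The number $Z^0(\xi)+bZ^1(\xi)$ of this graph is nonzero and can be computed in polynomial time.
\end{lemma}
\begin{proof}
Call $a\in\C^*$ \emph{available} if $a=\xi u(\xi)$ for some message $u$. Available values lie in $\mathbb Q[i]$ and are dense in $C$. Let $D$ be as in Section~\ref{sec:plane}, and let $D'=D\cap C$. By compactness there is a finite set $F$ of available values, of modulus at most $1+2\varepsilon$, such that $D'\subseteq\bigcup_{a\in F}ag(D')$. Moreover $g^{-1}(\zeta)$ is the image of a point $z_0\in D'\cap\mathbb Q[i]$ under a fixed composition of at most two maps $z\mapsto ag(z)$ with $a$ available. So it suffices to approximate $z_0$ by ratios, at an exponential rate.

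Using exact arithmetic, choose successively $a_j\in F$ and $z_j\in D'$ with $z_{j-1}=a_jg(z_j)$, for $j=1,\dots,k$. These numbers have $O(k)$ bits. Put $y_k=1$ and $y_{j-1}=a_jg(y_j)$. By \eqref{eq:kappa} and induction, $|y_j-z_j|\le\kappa^{k-j}\varepsilon$. The number $y_0$ is the ratio of a path on $k$ vertices with graphs from a fixed finite list attached, and $k=O(n)$ suffices.

The values $Z^0(\xi)$ and $Z^1(\xi)$ are computed from \eqref{eq:rec}. They are not both zero: in case (ii) this is Lemma~\ref{lem:coprime}, and in case (i) induction on \eqref{eq:rec} gives $|Z^0|=|Z^1|\ne0$. As $u(\xi)$ is finite, it follows that $Z^0+bZ^1\neq0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hard}]
Let $b'=2b/(1+b^2)\in(0,1)$, and fix $\Delta\geq3$ with $b'\le\frac{\Delta-2}{\Delta}$. Given $G=(V,E)$ of maximum degree at most $\Delta$, we build a graph $H$ with individual fields. Replace each vertex $v$, of degree $k$ say, by a path $v_0,w_1,v_1,\dots,w_k,v_k$. Give $v_1,\dots,v_k$ the field $\xi$, give $w_1,\dots,w_k$ the field $-1$, and give $v_0$ the field $i(-\xi)^{-k}$. Attach the $j$-th edge at $v$ to $v_j$, and subdivide each original edge by a vertex with field $1$. We have
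\[
B\begin{pmatrix}1&0\\0&-1\end{pmatrix}B=(1-b^2)\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
B^2=(1+b^2)\begin{pmatrix}1&b'\\b'&1\end{pmatrix}.
\]
So each path acts as a single vertex with field $i$, and
\[
Z_H=(1-b^2)^{2|E|}(1+b^2)^{|E|}\,Z_G(i,b').
\]

The graph $H$ has maximum degree at most $3$. The vertices whose field differs from $\xi$ have degree at most $2$, and their fields lie in a fixed finite subset of $C^*\cap\mathbb Q[i]$. At each such vertex, with field $\lambda$, we restore the field $\xi$ and attach by an edge the graph of Lemma~\ref{lem:fast} for $\zeta=\lambda/\xi$. This yields a graph $H'\in\cG$. After division by a known nonzero factor, $Z_{H'}(\xi,b)$ differs from $Z_G(i,b')$ by at most $2^{O(|V|)-n}$.

If the Gaussian rational $Z_G(i,b')$ is nonzero, then its modulus is at least $2^{-O(|V|)}$. So some $n=O(|V|)$ makes the relative error at most $10^{-4}$, and a $1.001$-approximation of $|Z_{H'}(\xi,b)|$ gives a $1.0012$-approximation of $|Z_G(i,b')|$. Applying this to two disjoint copies of $G$ and taking a square root gives the required factor $1.001$.
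\end{proof}

\end{document}
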